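\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\LARGE On the Separation of Variables Basis\\[6pt]
for Reflection Algebras: a Short Proof}
\vspace{30pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{itemize}
\item[ ] \textbf{Abstract:}\ We give a short proof of the theorem of Maillet
and Niccoli that the transfer matrix generates a Separation of Variables (SoV)
basis in the fundamental representations of the $Y(gl_n)$ reflection algebra.
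At an inhomogeneity the transfer matrix is divisible by the coupling $\eta$.
At $\eta=0$ the quotient can be read off from the definition: it is a multiple
of the product of the two boundary matrices, acting on a single site. The
basis property follows, with no use of the Yang--Baxter equation and no
asymptotic expansion. The same identity gives the diagonalizability of the
transfer matrix without computing any norm, and it applies directly to the
trigonometric 6-vertex case. We also determine exactly the conjugacy classes
of boundary matrices, nilpotent ones included, on which the theorem holds.
\end{itemize}

\tableofcontents

\section{Introduction}

The subject of this article is the Separation of Variables (SoV) basis found
by Maillet and Niccoli \cite{MaiN19} for open spin chains of arbitrary rank.
These chains are described by the reflection algebras of Cherednik and
Sklyanin \cite{Che84,Skl88}. Let $T(\lambda)$ be the transfer matrix of the
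open $gl_n$ chain with $\N$ sites and inhomogeneities $\xi_1,\dots,\xi_\N$.
The main result of \cite{MaiN19}, Theorem 5.1 there, is that the co-vectors
\begin{equation}\label{SoV}
\bra{h_1,\dots,h_\N}=\bra{S}\,T(\xi_1)^{h_1}\cdots T(\xi_\N)^{h_\N},
\qquad h_a\in\{0,\dots,n-1\},
\end{equation}
form a basis for general values of the parameters, and that $\bra S$ can be
taken to be a tensor product of co-vectors subject to a one-site condition. In
this basis an eigenvector with eigenvalue $t(\lambda)$ has the separated wave
function $\langle S|t\rangle\prod_a t(\xi_a)^{h_a}$.

For open chains of rank one, SoV was first developed by adapting Sklyanin's
method \cite{Skl95}, see \cite{FraSW08,Nic12,FalKN14}. Bases of the form
\eqref{SoV} were introduced for closed chains in \cite{MaiN18} and carried
over to supersymmetric and Hubbard models in \cite{MaiNV19}. For closed chains
they have also been studied through Gelfand--Tsetlin patterns
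\cite{RyaV18,RyaV20} and through the Wronskian Bethe equations \cite{CheLV20}.
For open chains of arbitrary rank, the only proof known to us is that of
\cite{MaiN19}. It first rewrites $T(\xi_a)$ as an ordered product of $R$- and
$K$-matrices, by repeated use of the Yang--Baxter equation. It then extracts
the leading term of this product as the inhomogeneities and the boundary
parameters go to infinity along a ray.

Both steps can be omitted. One of the $R$-matrices in the definition of
$T(\xi_a)$ is $\eta$ times a permutation. If we divide by $\eta$ and put
$\eta=0$ \emph{before taking the auxiliary trace}, all the other $R$-matrices
become numbers, and nothing is left to reorder.

Two ingredients come from earlier work. The plan of testing a polynomial
determinant at a point where it factorizes over the sites is due to Maillet
and Niccoli \cite{MaiN18,MaiN19}. The expansion of $T(\xi_a)$ around $\eta=0$
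is the standard way to construct Gaudin models with boundaries, see Hikami
\cite{Hik95} and also \cite{CirMN13,VasZZ19}. There one tunes the boundaries
so that the first term is scalar, and studies the next one. Here the
boundaries are left general, and only the first term is needed.

Section 2 contains the proofs of the basis theorem and of the
diagonalizability criteria for $Y(gl_n)$, followed by a comparison with the
original arguments. Section 3 treats the rational and trigonometric 6-vertex
models together, and Section 4 is a brief conclusion. The appendix shows that
no class of boundary matrices can be added to those covered in Section 2.

\section{SoV basis for the $Y(gl_n)$ reflection algebra}

Let $n\geq2$ and $\N\geq 1$, let $V_0,V_1,\dots,V_\N$ be copies of $\C^n$, and
put $\HH=V_1\otimes\cdots\otimes V_\N$. Denote by $\PP_{0a}$ the permutation
of $V_0$ and $V_a$. The $R$-matrix and the boundary matrices are
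\begin{equation}\label{RK}
R_{0a}(\lambda)=\lambda+\eta\,\PP_{0a},\quad
K_-(\lambda)=\zeta_-+\lambda\M^-,\quad
K_+(\lambda)=\zeta_+-(\lambda+n\eta/2)\M^+,
\end{equation}
where each of the $n\times n$ matrices $\M^\pm$ has square $I$ or
$0$.\footnote{In \cite{MaiN19} the matrices $K_\pm$ are divided by
$\zeta_\pm$, which only rescales $T(\lambda)$. The shift $n\eta/2$ is printed
there with the opposite sign. We use the sign required by the dual reflection
equation, as in \cite{CaoYSW14}. The shift disappears at $\eta=0$, so the proof
of Theorem \ref{Th-basis} is valid for either sign.} The transfer matrix is
\begin{equation}\label{T}
\begin{split}
T(\lambda)=\tr_0\big[&K_{+,0}(\lambda)\,
R_{0\N}(\lambda-\xi_\N)\cdots R_{01}(\lambda-\xi_1)\\
&\times K_{-,0}(\lambda)\,
R_{01}(\lambda+\xi_1)\cdots R_{0\N}(\lambda+\xi_\N)\big].
\end{split}
\end{equation}
Beyond linear algebra we quote a single result, Sklyanin's theorem that
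$[T(\lambda),T(\mu)]=0$ for all $\lambda,\mu$ \cite{Skl88} (see
\cite[Section 2]{Vla14} for a general version). It is used only for
diagonalizability.

A co-vector $\bra s$ is \emph{cyclic} for an $n\times n$ matrix $A$ if the
determinant $\delta(s,A)$ with rows $\bra s,\bra sA,\dots,\bra sA^{n-1}$ is
nonzero. This condition is open in $A$, and it is unchanged by $A\mapsto cA+d$
with $c\neq0$. A cyclic co-vector exists exactly when all the eigenspaces of
$A$ are lines. As in \cite{MaiN19}, we then say that $A$ has \emph{simple
spectrum}, Jordan blocks being allowed.

By the Jordan normal form, $\M^\pm$ is conjugate to the direct sum of
$\rho_\pm\leq n/2$ blocks
\begin{equation}\label{block}
\begin{pmatrix}\epsilon_\pm&1\\0&-\epsilon_\pm\end{pmatrix}
\end{equation}
and of $\epsilon_\pm I_{n-2\rho_\pm}$. Here $\epsilon_\pm\in\{0,1,-1\}$ is an
eigenvalue with an eigenspace of the largest dimension, and this dimension is
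$n-\rho_\pm$. There are thus finitely many conjugacy classes. They have
dimension $2\rho_\pm(n-\rho_\pm)$, so the \emph{general} boundary conditions,
those with the most free parameters, have $\rho_-=\rho_+=\lfloor n/2\rfloor$.

Throughout this section, ``almost any'' means outside the zero set of a nonzero
polynomial in the parameters named. When $\M^\pm$ runs over a class, we write
$\M^\pm=W_\pm J_\pm W_\pm^{-1}$ with $J_\pm$ fixed and take the entries of
$W_\pm$ as parameters. The restrictions $\eta\zeta_+\zeta_-\neq0$ and
$\xi_a-\xi_b\notin\{0,\pm\eta\}$ for $a\neq b$ only remove such a zero set, so
they may be added to any of these statements.

\subsection{The basis theorem}

Let us put
\begin{equation}\label{G}
G(x)=G(x|\zeta_-,\zeta_+)=(\zeta_-+x\M^-)(\zeta_+-x\M^+),\qquad
c_a=2\xi_a\prod_{b\neq a}(\xi_a^2-\xi_b^2).
\end{equation}

\begin{lemma}\label{Lem}
We have $T(\xi_a)=\eta X_a$, where $X_a$ is polynomial in $\eta$, $\xi$,
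$\zeta_\pm$ and the entries of $\M^\pm$. At $\eta=0$ the operator $X_a$ acts on
the site $a$ alone:
\begin{equation}\label{local}
X_a\big|_{\eta=0}=c_a\,G(\xi_a)_a .
\end{equation}
\end{lemma}

\begin{proof}
At $\lambda=\xi_a$, the product in \eqref{T} contains the factor
$R_{0a}(0)=\eta\PP_{0a}$. Define $X_a$ by replacing this factor with
$\PP_{0a}$. At $\eta=0$ the other $R$-matrices are the numbers $\xi_a-\xi_b$
for $b\neq a$ and $\xi_a+\xi_b$ for all $b$. Their product is $c_a$. What
remains is
\[
\tr_0\big[K_{+,0}\,\PP_{0a}\,K_{-,0}\big]
=K_{-,a}\,(\tr_0\PP_{0a})\,K_{+,a}=K_{-,a}K_{+,a}=G(\xi_a)_a .\qedhere
\]
\end{proof}

\begin{theorem}\label{Th-basis}
i) Fix $\M^\pm$. For each site $a$, let $\bra{s_a}$ be cyclic for
$G(x|\zeta_-,\zeta_+)$ at some point $(x,\zeta_-,\zeta_+)\in\C^3$, which may
depend on $a$. Then for $\bra S=\bra{s_1}\otimes\cdots\otimes\bra{s_\N}$, and
for almost any other $\bra S$, the co-vectors \eqref{SoV} form a basis of
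$\HH^*$ for almost any $\eta$, $\xi$, $\zeta_\pm$.

ii) Let $\M^-$ and $\M^+$ run over two conjugacy classes such that
\begin{equation}\label{rho}
\rho_-+\rho_+\geq n-1,
\end{equation}
as is the case for general boundary conditions. Then the co-vectors
\eqref{SoV} form a basis of $\HH^*$ for almost any $\bra S$, $\eta$, $\xi$,
$\zeta_\pm$, $\M^\pm$.
\end{theorem}

\begin{proof}
\textit{Part i).} Let $\Delta$ be the determinant of the $n^\N$ co-vectors
$\bra SX_1^{h_1}\cdots X_\N^{h_\N}$, in lexicographic order. It is polynomial
in $\bra S$ and in all the parameters, and \eqref{SoV} is a basis whenever
$\eta\Delta\neq0$. Take $\bra S=\otimes_a\bra{s_a}$ and $\eta=0$. By
\eqref{local}, these co-vectors become
$\otimes_a\bra{s_a}(c_aG(\xi_a))^{h_a}$. They are the rows of a Kronecker
product of $\N$ matrices of size $n$, so
\begin{equation}\label{det}
\Delta\big|_{\eta=0}=\prod_{a=1}^{\N}
\Big(c_a^{\,n(n-1)/2}\;\delta\big(s_a,G(\xi_a)\big)\Big)^{n^{\N-1}}.
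\end{equation}
By hypothesis every factor is a nonzero polynomial in $\xi,\zeta_\pm$. Hence
$\Delta$ is a nonzero polynomial, both for this $\bra S$ and when $\bra S$ is
allowed to vary.

\textit{Part ii).} Multiplied by a power of $\det W_+\det W_-$, the
determinant $\Delta$ is also polynomial in $W_\pm$. It therefore suffices to
find one pair $\M^\pm$ in the given classes to which i) applies. Since
\begin{equation}
G(x|-1,1)=-1+x\,(H-x\M^-\M^+),\qquad H=\M^-+\M^+,
\end{equation}
a co-vector cyclic for $H$ is cyclic for $G(x|-1,1)$ when $x\neq0$ is small.
So we only need a pair whose sum has a cyclic co-vector.

This requirement is symmetric in the two classes, and we may assume
$\rho_-\geq\rho_+$. Then \eqref{rho} gives $\rho_-=\lfloor n/2\rfloor$ and
$\rho_+\geq\lfloor(n-1)/2\rfloor$. Place the $\rho_-$ blocks \eqref{block} of
$\M^-$ on the pairs of indices $(1,2),(3,4),\dots$, and the $\rho_+$ blocks of
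$\M^+$ on $(2,3),(4,5),\dots$, reading $n+1$ as $1$ if it occurs. Fill the
remaining diagonal places of $\M^\pm$ with $\epsilon_\pm$. Every pair $(j,j+1)$
with $j<n$ carries exactly one block. Thus $H_{j,j+1}=1$, while $H_{jk}=0$ for
$k>j+1$. In the standard basis it follows that
\[
\bra{e_1}H^h\in\bra{e_{h+1}}+\operatorname{span}\{\bra{e_1},\dots,\bra{e_h}\},
\qquad 0\leq h\leq n-1,
\]
so $\bra{e_1}$ is cyclic for $H$.
\end{proof}

This proves both assertions of \cite[Theorem 5.1]{MaiN19}. The second
assertion there supposes that, for some $\alpha_\pm\in\C$, the matrices
\[
(\alpha_-+a\M^-)(\alpha_++a\M^+)=-G(a|\alpha_-,-\alpha_+),\qquad a=1,\dots,\N,
\]
have simple spectrum, and takes for $\bra{s_a}$ any cyclic co-vector of the
$a$-th one. It is a case of i). The first assertion, on almost any boundary
parameters, is ii). Condition \eqref{rho} is not written in \cite{MaiN19}, but
it entails no loss: when it fails, the co-vectors \eqref{SoV} are never a
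basis (Proposition \ref{Prop-sharp}).

\medskip\noindent\textbf{Remark:} Formula \eqref{det} also gives an explicit
criterion. Fix any $\xi$, $\zeta_\pm$ and $\M^\pm$ such that the $\xi_a^2$ are
nonzero and distinct and each $\bra{s_a}$ is cyclic for $G(\xi_a)$. Then
$\bra S=\otimes_a\bra{s_a}$ generates a basis for all but finitely many $\eta$.

\subsection{Diagonalizability with simple spectrum}

The family $T(\lambda)$ is \emph{diagonalizable with simple spectrum} if it has
a common eigenbasis whose $n^\N$ eigenvalues $t(\lambda)$ are distinct
functions. Its eigenco-vectors are then multiples of the elements of the dual
basis, so that $\langle t|t\rangle\neq0$ for every eigenvalue. The next
statement therefore contains Theorems 5.2 and 5.3 of \cite{MaiN19}.

\begin{theorem}\label{Th-diag}
Fix $\M^\pm$. The family $T(\lambda)$ is diagonalizable with simple spectrum:

i) for fixed $\zeta_\pm$ and almost any $\eta$, $\xi$, if $G(x)$ has $n$
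distinct eigenvalues for some $x$. This hypothesis holds for all $\zeta_\pm$
when $\M^-\M^+$ has $n$ distinct eigenvalues;

ii) for almost any $\eta$, $\xi$, $\zeta_\pm$, if $K_+(\lambda)K_-(\lambda)$
has $n$ distinct eigenvalues for one value of $(\lambda,\eta,\zeta_\pm)$.
\end{theorem}

\begin{proof}
\textit{Part i).} The discriminant of the characteristic polynomial of $G(x)$
is a nonzero polynomial in $x$. We can thus choose $\xi$ so that every
$c_aG(\xi_a)$ has $n$ distinct eigenvalues. By \eqref{local}, at $\eta=0$ the
operators $X_1,\dots,X_\N$ are diagonal in a tensor product basis, with $n^\N$
distinct $\N$-tuples of eigenvalues. Fix a linear form $(u_1,\dots,u_\N)$ that
separates these tuples, and put $Y=\sum_au_aX_a$.

The discriminant of the characteristic polynomial of $Y$ is polynomial in
$\eta,\xi,\zeta_\pm$, and it is nonzero at the point just chosen. Consider any
point with $\eta\neq0$ where it is nonzero. There $Y$ has $n^\N$ distinct
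eigenvalues and commutes with $T(\lambda)$, so its eigenbasis diagonalizes
$T(\lambda)$. The functions $t(\lambda)$ are distinct, because they determine
the eigenvalues $\eta^{-1}\sum_au_at(\xi_a)$ of $Y$. The last claim of i)
follows from $x^{-2}G(x)\to-\M^-\M^+$ as $x\to\infty$.

\textit{Part ii).} After a small change of $\lambda$ we may suppose that
$\lambda$ and $\mu=\lambda+n\eta/2$ are nonzero. The matrix
\[
K_-(\lambda)K_+(\lambda)=\lambda\mu\,G(1|\zeta_-/\lambda,\zeta_+/\mu)
\]
has the same characteristic polynomial as $K_+(\lambda)K_-(\lambda)$. So i)
applies for one value of the two parameters $\zeta_\pm$, and the discriminant
used in its proof is a nonzero polynomial in $\eta,\xi,\zeta_\pm$.
\end{proof}

\subsection{Comparison with the original proofs}

The transfer matrix \eqref{T} is homogeneous in $(\lambda,\eta,\xi,\zeta_\pm)$.
For this reason the limit taken in \cite{MaiN19}, in which $\xi_a=a\xi$,
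$\zeta_\pm=\alpha_\pm\xi$ and $\xi\to\infty$, leads to one-site matrices of the
same form as \eqref{local}, and both proofs end with a factorized determinant.
The following parts of the original argument are no longer needed.

\begin{enumerate}
\item The product formula for $T(\xi_a)$ \cite[Lemma 4.1]{MaiN19}, an instance
of the relation between transfer matrices and boundary quantum
Knizhnik--Zamolodchikov operators \cite{Vla14}, and the computation of its
leading coefficient along the ray. Lemma \ref{Lem} replaces both. It uses no
integrability: like Theorem \ref{Th-basis} i), it holds for arbitrary matrices
$\M^\pm$ and for any order of the $R$-matrices within each row of \eqref{T}.

\item The analysis of the eigenvalues of $\M^-\M^+$ by trace identities, in
three parity cases. It shows that a simple spectrum is compatible with the
constraints found for a product of two involutions. The matrix $H$ gives
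instead an explicit pair, in all the classes where one exists.

\item The proof that $\langle t|t\rangle\neq0$, which \cite{MaiN19} takes from
\cite[Proposition 2.5]{MaiN18} or, in rank one, from a scalar product formula.
Here it is a consequence of diagonalizability, which comes from a discriminant.

\item The rational limit through which the trigonometric model is reached. The
specialization $\eta=0$ does not rely on homogeneity, so it can be made in that
model itself, as we now show.
\end{enumerate}

\section{SoV basis for the $Y(gl_2)$ and $U_q(\widehat{gl}_2)$ reflection
algebras}

Let $n=2$, and let $\varphi(\lambda)$ stand for $\lambda$ in the rational case
and for $\sinh\lambda$ in the trigonometric case. Define $T(\lambda)$ by
\eqref{T} with
\begin{equation}
R(\lambda)=\begin{pmatrix}
\varphi(\lambda+\eta)&0&0&0\\
0&\varphi(\lambda)&\varphi(\eta)&0\\
0&\varphi(\eta)&\varphi(\lambda)&0\\
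0&0&0&\varphi(\lambda+\eta)
\end{pmatrix}
\end{equation}
and $K_-(\lambda)=k_-(\lambda)$, $K_+(\lambda)=k_+(\lambda+\eta)$, where
\begin{equation}
k_\pm(x)=\begin{pmatrix}
\varphi(\zeta_\pm+x)&\kappa_\pm e^{\tau_\pm}\varphi(2x)\\
\kappa_\pm e^{-\tau_\pm}\varphi(2x)&\varphi(\zeta_\pm-x)
\end{pmatrix},\qquad\varphi(\zeta_\pm)\neq0 .
\end{equation}
This is again a commuting family \cite{Skl88}. The transfer matrix of
\cite[Sections 2 and 3]{MaiN19} is a constant multiple of $T(\lambda-\eta/2)$.
Up to normalization and relabelling, the co-vectors considered there are
\begin{equation}\label{SoV2}
\bra S\,T(\xi_1-\eta)^{h_1}\cdots T(\xi_\N-\eta)^{h_\N},\qquad h_a\in\{0,1\}.
\end{equation}
In this section ``almost any'' refers to zero sets of nonzero entire functions.
We put $G(x)=k_-(x)k_+(x)$, so that
\begin{equation}\label{D}
G(x)=\varphi(\zeta_-)\varphi(\zeta_+)+x\big(D+O(x)\big),\qquad
D=\varphi(\zeta_+)k_-'(0)+\varphi(\zeta_-)k_+'(0).
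\end{equation}
The matrix $D$ is traceless, with diagonal entries
$\pm\varphi(\zeta_++\zeta_-)$.

\begin{theorem}\label{Th-6v}
Fix the boundary parameters. If $D\neq0$, the co-vectors \eqref{SoV2} form a
basis of $\HH^*$ for almost any $\bra S$, $\eta$, $\xi$. If $G(x)$ has two
distinct eigenvalues for some $x$, in particular if $\det D\neq0$, then
$T(\lambda)$ is diagonalizable with simple spectrum for almost any $\eta$,
$\xi$.
\end{theorem}

\begin{proof}
We have $R(-\eta)=\varphi(\eta)(\PP-I)$ and
$R(\lambda)|_{\eta=0}=\varphi(\lambda)I$. As in Lemma \ref{Lem}, the operator
$X_a=T(\xi_a-\eta)/\varphi(\eta)$ is therefore entire in all the parameters,
and
\begin{equation}
X_a\big|_{\eta=0}=c_a\big(G(\xi_a)-\tr G(\xi_a)\big)_a,\qquad
c_a=\varphi(2\xi_a)\prod_{b\neq a}\varphi(\xi_a-\xi_b)\varphi(\xi_a+\xi_b).
\end{equation}
If $D\neq0$, it is a non-scalar $2\times2$ matrix and has a cyclic co-vector
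$\bra s$. By \eqref{D}, $\bra s$ is cyclic for $G(x)-\tr G(x)$ when $x\neq0$ is
small. Formula \eqref{det}, with all $\bra{s_a}=\bra s$, shows that the entire
function $\Delta$ is not identically zero. This proves the first claim.

If $\det D\neq0$, the eigenvalues $\pm\sqrt{-\det D}$ of $D$ are distinct, and
so are those of $G(x)$ for small $x\neq0$. Subtracting $\tr G(x)$ keeps
eigenvalues distinct. The proof of Theorem \ref{Th-diag} i), with entire
functions in place of polynomials, now gives the second claim.
\end{proof}

The rank one existence and diagonalizability results of \cite{MaiN19} follow.
We have $D\neq0$ if $k'_-(0)$ and $k'_+(0)$ do not commute, and also if
$\varphi(\zeta_++\zeta_-)\neq0$. This gives Theorems 2.1 and 3.1 there. In the
rational case $x^{-2}G(x)\to k_-'(0)k_+'(0)$ as $x\to\infty$, while for
commuting boundary matrices
$\det D=-(\zeta_++\zeta_-)^2(1+4\kappa_\pm^2)$. These are the two cases of
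Theorem 2.4 there. In the trigonometric case $\det D$ equals
$-\sinh^2(\zeta_++\zeta_-)$ at $\kappa_\pm=0$, so it is nonzero for almost any
boundary parameters, which gives Theorem 3.4 there.

\section{Conclusion}

Once the boundary matrices pass a one-site test, the existence of the SoV basis
\eqref{SoV} rests on two properties of the $R$-matrix: it is proportional to
the permutation at $\lambda=0$, and it is scalar at $\eta=0$. Integrability
enters afterwards. The commutativity of the transfer matrices makes
\eqref{SoV} a separated basis for their common spectral problem. The fusion
relations then lead to the quantum spectral curves obtained in \cite{MaiN19}
for ranks one and two, a step that we have not reconsidered.

\appendix

\section{Appendix: Necessity of the condition on the boundary classes}

We return to the setting of Section 2. The obstruction below is a form of the
residual symmetry of open chains, which is well known for diagonal boundary
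matrices \cite{DoiN98,RagS07}. It is not used in the proofs above.

\begin{proposition}\label{Prop-sharp}
If $\rho_-+\rho_+\leq n-2$, the co-vectors \eqref{SoV} are not a basis for any
choice of $\bra S$, $\eta$, $\xi$, $\zeta_\pm$.
\end{proposition}

\begin{proof}
The space $E=\ker(\M^--\epsilon_-)\cap\ker(\M^+-\epsilon_+)$ has dimension at
least $n-\rho_--\rho_+\geq2$, and both $K_\pm(\lambda)$ are scalar on it.

Expand the $R$-matrices in \eqref{T} and move all the permutations to the left.
Each term under the trace becomes a multiple of $\pi A_0B$ or of
$\pi\PP_{0k}A_0B$. Here $\pi$ permutes $V_1,\dots,V_\N$, the matrix $A$ is one
of $I,K_+,K_-,K_+K_-$, and $B$ is a possibly empty product of matrices $K_\pm$
acting on single sites. The partial traces of these terms are $(\tr A)\,\pi B$
and $\pi A_kB$. For $w\in E$, each of them multiplies $w^{\otimes\N}$ by a
number independent of $w$.

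Take two independent vectors $w,w'\in E$. Every $T(\lambda)$ is then scalar on
the plane spanned by $w^{\otimes\N}$ and $(w')^{\otimes\N}$. This plane contains
a nonzero vector annihilated by $\bra S$, and hence by all the co-vectors
\eqref{SoV}.
\end{proof}

For example, if $n=4$ and both $\M^\pm$ are conjugate to
$\operatorname{diag}(1,1,1,-1)$, then \eqref{SoV} is never a basis, whether or
not the two boundary matrices commute.

\end{document}
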